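\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\def\sA{{\mathsf A}} \def\sD{{\mathsf D}} \def\fS{{\mathfrak S}}
\def\bA{{\mathbb A}} \def\bP{{\mathbb P}} \def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}} \def\bC{{\mathbb C}} \def\bL{{\mathbb L}}
\def\cO{{\mathcal O}} \def\rH{{\mathrm H}} \def\JJ{{\mathrm J}}
\def\IJ{\mathrm{IJ}} \def\Pic{\mathrm{Pic}} \def\Cl{\mathrm{Cl}}
\def\Aut{\mathrm{Aut}} \def\Hom{\mathrm{Hom}}

\begin{document}
\title{Fixed curves and linearizability of nonnodal cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the linearizability results of
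Cheltsov, Marquand, Tschinkel and Zhang for cubic threefolds with nonnodal
isolated singularities, in a corrected form.
\end{abstract}
\maketitle

\section{Introduction}

A faithful action of a finite group $G$ on a variety $X$ is
\emph{linearizable} if $X$ is equivariantly birational to $\bP(V)$ for a
representation $V$. It is \emph{stably linearizable} if this holds for some
$X\times\bP^m$, with trivial action on $\bP^m$. For cubic threefolds these
properties were studied in \cite{CTZ} when all singular points are nodes, and
in \cite{CMTZ} for the other isolated singularities. The main result of
\cite{CMTZ} is the list of statements in its introduction. Its proof computes
defects case by case, classifies automorphism groups with {\tt magma}, and
applies equivariant specialization to a number of degenerations. Here we
replace these steps by one plane curve and one obstruction.

We work over $\bC$; other algebraically closed fields of characteristic zero
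follow by the Lefschetz principle. Let $X\subset\bP^4$ be a cubic with isolated
singularities, not all nodes, and let $G\subseteq\Aut(X)$ be finite. Projection
from a fixed double point is a linearization, so we assume throughout that
\begin{center}
\emph{$G$ fixes no singular point of $X$.}
\end{center}
Each singularity type then occurs at least twice, and Viktorova's
classification \cite{Vik} leaves only the configurations named in
Theorem~\ref{main}. Let $d=\mathrm{rk}\,\Cl(X)-1$ be the defect and
$\tilde X$ the resolution by successive blowups of singular points. Two
conditions are necessary for stable linearizability (see \cite{BP}, \cite{RY}):
\begin{itemize}
\item[{\bf (H1)}]
$\rH^1(G',\Pic(\tilde X))=\rH^1(G',\Pic(\tilde X)^\vee)=0$ for all
$G'\subseteq G$;
\item[{\bf (A)}] every abelian subgroup of $G$ fixes a point of $X$.
\end{itemize}
Unless a family is specified, ``very general'' refers to the cubics of the
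given type that admit such a group $G$.

\begin{theo}\label{main}
Condition {\bf (H1)} can fail only for $2\sA_5$, $2\sD_4+2\sA_1$ and $3\sD_4$,
where $\Aut(X)$ is infinite, and in the case $(*)$ below. The $G$-action has
the following properties.

\smallskip\noindent{\bf Two singularities.}
\begin{itemize}
\item $2\sA_2$: it is not linearizable.
\item $2\sA_3$ with $d=0$, and $2\sA_4$: it is not stably linearizable for very
general $X$. For $2\sA_3$ this persists in the two subfamilies with extra
automorphisms, except possibly when $\Aut(X)$ is dihedral of order $8$ and
$G=C_4$.
\item $2\sA_3$ with $d=1$: it is birational to an action on a smooth
intersection of two quadrics, and is linearizable if and only if the latter
has an invariant line.
\item $2\sA_5$: it is linearizable if and only if {\bf (H1)} holds, if and only
if $G$ acts trivially on $\Cl(X)$.
\item $2\sD_4$: the involution $x_1\leftrightarrow x_2$, $x_5\mapsto-x_5$ of a
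very general cubic $x_1x_2x_3+x_4x_5^2+P(x_3,x_4)=0$ is not stably
linearizable.
\end{itemize}
{\bf Three singularities.}
\begin{itemize}
\item $3\sA_2$, $3\sA_3$: the cyclic permutation of $x_1,x_2,x_3$ on
$$x_1x_2x_3+x_4^2(x_1+x_2+x_3)+h(x_4,x_5)=0$$
is not stably linearizable if $h$ is very general among all cubic forms, among
the forms $ax_4^3+bx_5^3$, or among the multiples of $x_4$.
\item $3\sD_4$: it is stably linearizable if and only if {\bf (H1)} and
{\bf (A)} hold. It is then linearizable unless $G\simeq C_n^2\rtimes\fS_3$ with
$n\ge2$ prime to $3$. For $n\ge4$ these actions are not linearizable.
\end{itemize}
{\bf Four singularities.}
\begin{itemize}
\item $2\sA_2+2\sA_1$, $4\sA_2$: it is birational to an action on a smooth
divisor of degree $(1,1,1,1)$ in $(\bP^1)^4$, and is not stably linearizable
for very general $X$.
\item $2\sA_3+2\sA_1$ with $d=1$: it is linearizable if a plane in $X$ contains
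both $\sA_3$-points. Otherwise {\bf (H1)} fails $(*)$.
\item $2\sA_3+2\sA_1$ with $d=2$: it is not stably linearizable for very
general $X$.
\item $2\sD_4+2\sA_1$: it is linearizable if and only if {\bf (H1)} holds.
\end{itemize}
{\bf Five singularities.}
\begin{itemize}
\item $2\sA_2+3\sA_1$, $2\sA_3+3\sA_1$, $3\sA_2+2\sA_1$, and $5\sA_2$ with $G$
intransitive on the singular points: it is linearizable.
\item $2\sD_4+3\sA_1$: the cubic is unique and $\Aut(X)$-birational to a smooth
quadric, on which a subgroup $C_2^2\times\fS_3$ has no fixed point and is not
linearizable.
\end{itemize}
{\bf Six singularities.}
\begin{itemize}
\item $2\sA_2+4\sA_1$, $2\sA_3+4\sA_1$: it is linearizable.
\end{itemize}
\end{theo}

Two assertions of \cite{CMTZ} are false as stated, and the theorem corrects
them.
\begin{itemize}
\item The case $(*)$ is missing there. It does occur (Example~\ref{new}).
\item For $3\sD_4$, conditions {\bf (H1)} and {\bf (A)} are claimed there to
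imply linearizability. Proposition~\ref{counter} disproves this. For the single
action with $n=2$, where $G=\fS_4$, we prove only stable linearizability. The
argument of \cite{CMTZ} for this action is the one that fails for $n\ge4$, and
we do not know whether it is linearizable.
\end{itemize}
Condition {\bf (A)} for $3\sD_4$ and intransitivity for $5\sA_2$ appear in the
body of \cite{CMTZ}, though not in its summary. Neither can be dropped; for the
second, see \cite{PZ}. That summary also points to some individual examples
without stating them, and we do not revisit these.

The proof rests on the model $z_1z_2=\Delta(x,y)$ of $X$, taken from
\cite{CTZ}, \cite{CMTZ}. We use it for every configuration: the curve
$\Delta=0$ gives the class group, the intermediate Jacobian and most normal
forms. The obstruction says that, in a stably linearizable action of prime
order, an elliptic component of the fixed locus is an isogeny factor of the
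intermediate Jacobian. Fixed curves were linked to {\bf (H1)} for surfaces in
\cite{BP}, and compared with intermediate Jacobians in \cite{CKK} and
\cite{KTT}. The invariants of \cite{KTT} concern linearizability rather than
stable linearizability, and their genus one part vanishes for involutions.

We keep from \cite{CTZ} and \cite{CMTZ} the arguments that were already short:
unprojection from a plane, Cremona transformations, the Torelli argument for
$2\sA_2$, and the example for $2\sD_4+3\sA_1$.

Section~\ref{fixed} establishes the obstruction, Section~\ref{proj} studies the
model, and Section~\ref{coho} treats {\bf (H1)}. The remaining sections follow
the number of singular points.

\section{Fixed curves}\label{fixed}

We use equivariant weak factorization \cite{AKMW}: an equivariant birational
map of smooth projective varieties is a composition of blowups and blowdowns
with smooth invariant centers.

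\begin{prop}\label{obs}
Let $G=C_p$, $p$ prime, act on a smooth projective rational threefold $Y$, and
let a curve $E$ of genus one be a component of $Y^G$. If $\IJ(Y)=0$, then
{\bf (H1)} fails for $Y$. If $\Hom(\IJ(Y),E)=0$, then the action is not stably
linearizable.
\end{prop}

\begin{proof}
Write $\rH^*_G$ for integral equivariant cohomology, and let $t$ generate
$\rH^2(G,\bZ)$. For $k\ge1$ we have $\rH_G^{2k+1}(E)=\rH^1(E,\bZ/p)\,t^k$, and
likewise for open subsets of $E$.

\emph{Step 1. If {\bf (H1)} holds, then $\rH^3_G(Y)$ embeds in $\rH^3(Y,\bZ)$
and surjects onto $\rH^3_G(E)$.}
Consider the spectral sequence $E_2^{a,b}=\rH^a(G,\rH^b(Y,\bZ))$. The rows
$b=1,5$ vanish, and $\rH^2=\Pic(Y)$, $\rH^4=\Pic(Y)^\vee$. By {\bf (H1)} and
periodicity, all nonzero terms of odd total degree lie in the row $b=3$. Thus
$\rH^3_G(Y)=E_\infty^{0,3}$ and $\rH^7_G(Y)=E_\infty^{4,3}$.

Multiplication by $t^2$ maps $E_2^{0,3}$ onto $E_2^{4,3}$ and is injective on
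$E_2^{2,2}$. So every $d_2$-cycle in $E_2^{4,3}$ comes from a $d_2$-cycle in
$E_2^{0,3}$. The latter survives, since a fixed point forces all differentials
into the row $b=0$ to vanish. Hence $t^2\colon\rH^3_G(Y)\to\rH^7_G(Y)$ is onto.
So is $\rH^7_G(Y)\to\rH^7_G(Y^G)$, because
$\rH^8_G(Y,Y^G)=\rH^8(Y/G,Y^G)=0$. This proves Step 1 and the first assertion.

\emph{Step 2.} Call a smooth projective $G$-variety $Z$ \emph{good} if, for
every morphism $\varphi\colon E\to Z^G$, the map
$\varphi^*\colon\rH^3_G(Z)\to\rH^1(E,\bZ/p)$ is the reduction of a morphism of
Hodge structures $\rH^3_G(Z)\to\rH^1(E,\bZ)(-1)$. Here
$\rH^3_G(Z)\otimes\bQ=\rH^3(Z,\bQ)^G$. Linear actions are good, as
$\rH^3_G(\bP(V))=0$. If $Z\times\bP^m$ is good, so is $Z$.

Let $\pi\colon Z'\to Z$ be the blowup of a smooth invariant center $B$, with
exceptional divisor $j\colon D\to Z'$. Every $\varphi\colon E\to Z^G$ lifts to
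$(Z')^G$; when $\varphi(E)\subseteq B$, choose an eigenline in the generic
fiber of $\varphi^*N_{B/Z}$. So $Z$ is good if $Z'$ is.

For the converse, use
$$\rH^3_G(Z')=\pi^*\rH^3_G(Z)\oplus j_*\pi^*\rH^1_G(B),$$
and let $\varphi\colon E\to(Z')^G$. Only the second summand needs checking. If
$\varphi(E)\not\subseteq D$, then $\varphi^*j_*\pi^*\beta$ vanishes on a dense
open subset of $E$, so it is zero. If $\varphi(E)\subseteq D$, it equals
$$(\pi\varphi)^*\beta\cdot c_1^G(\varphi^*\cO(D))=w\,(\pi\varphi)^*\beta\cdot t,$$
where $w\in\bZ$ represents the weight of $G$ on $\varphi^*\cO(D)$. The map
$\beta\mapsto w(\pi\varphi)^*\beta$ is a morphism of Hodge structures, so $Z'$
is good if $Z$ is.

A stably linearizable $Y$ is therefore good, and it satisfies {\bf (H1)}. By
Step 1 there is a nonzero morphism $\rH^3(Y,\bQ)^G\to\rH^1(E,\bQ)(-1)$, so
$\Hom(\IJ(Y),E)\ne0$.
\end{proof}

\begin{lemm}\label{isog}
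Let $E_b$ and $\Gamma_b$ be families of smooth projective curves over an
irreducible base, with $E_b$ of genus one. Suppose that along some curve in the
base $E_b$ has a smooth limit, while $\Gamma_b$ has a nodal limit with rational
components. Then $\Hom(\JJ(\Gamma_b),E_b)=0$ for very general $b$.
\end{lemm}

\begin{proof}
The locus where $\Hom\neq0$ is a countable union of closed subsets. If it
contained the curve, there would be a nonzero homomorphism over a finite
extension of its function field. But an abelian variety with toric reduction
has no nonzero quotient with good reduction.
\end{proof}

\section{Projections and the defect}\label{proj}

\subsection*{Linearizations}
Write $\sim$ for equivariant birationality and $F$ for the equation of $X$. The
$G$-action lifts to $\bC^5$, since the obstruction is killed by $3$ and by $5$.

We use the \emph{no-name lemma}: if $G$ acts faithfully on $B$ and $W$ is a
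$G$-vector bundle of rank $r$ on $B$, then $W\sim B\times\bA^r$ and
$\bP(W)\sim B\times\bP^{r-1}$, with trivial action on the second factors. In
particular these are linearizable if $B$ is, because $\bP(V)\times\bA^1\sim V$.

If $X$ contains an invariant plane $\{u_1=u_2=0\}$, write $F=u_1Q_1+u_2Q_2$ and
put $t=Q_1/u_2=-Q_2/u_1$. Other choices change $t$ by a scalar and a linear
form. So the \emph{unprojection} $\{Q_1=u_2t,\ Q_2=-u_1t\}\subset\bP^5$ is
invariant under a linear $G$-action.

\begin{lemm}[\cite{CTZ}]\label{line}
If $X$ contains an invariant plane and a disjoint invariant line, the action is
linearizable.
\end{lemm}

\begin{proof}
Let the line be $\{y_1=y_2=y_3=0\}$, and take $Q_1,Q_2$ of degree at most one
in $u$. Then $G$ preserves the span of $y_1,y_2,y_3,t$. The two equations of
the unprojection are linear in $u$, with determinant monic in $t$. Hence
$(y_1:y_2:y_3:t)$ is birational.
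\end{proof}

\subsection*{Projection from two singular points}
Place two singular points $p_1,p_2$ of the worst type at the first two
coordinate points. The line through them is not singular, so we may write
$$F=x_1x_2x_3+x_1q_1(x_4,x_5)+x_2q_2(x_4,x_5)+f(x_3,x_4,x_5).$$
Put $z_i=\partial F/\partial x_i$, $\Delta=q_1q_2-x_3f$ and $h=f(0,x_4,x_5)$.
Then $x_3F=z_1z_2-\Delta$. In the chart $x_3=1$, with $(x,y)=(x_4,x_5)$, the
cubic becomes
\begin{equation}\label{model}
z_1z_2=\Delta(x,y).
\end{equation}
Its singular points in this chart correspond, with their types, to those of the
affine curve $\Gamma=\{\Delta=0\}$. We write $\JJ(\Gamma)$ for the Jacobian of
its smooth projective model.

An automorphism preserving $\{p_1,p_2\}$ acts on $(x,y)$ by an affine map
preserving $\Gamma$, and permutes $z_1,z_2$ up to scalars. If $q_i\ne0$, these
scalars are determined by $z_i\equiv q_i \bmod x_3$.

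The singularity at $p_1$ is the suspension of $q_1+f(-q_2,x_4,x_5)=0$, and
symmetrically at $p_2$. This gives four types.

\smallskip
{\bf (I)} \emph{$\sA_2$-points: $q_i=\ell_i^2$ with $\ell_i\nmid h$.}
The quartic $\Delta$ is smooth along $x_3=0$ and meets this line with even
multiplicities. So it is irreducible, or $\Delta=\Delta_1\Delta_2$ for smooth
conics $\Delta_i\equiv q_i \bmod x_3$. Two conics meet in points
$\sA_{2k_j-1}$ with $\sum k_j=4$. Among our configurations, $\Delta$ is thus
reducible exactly for $2\sA_2+4\sA_1$.

\smallskip
{\bf (II)} \emph{$\sA_n$-points, $n\ge3$, with $q_1=x_4^2$, $q_2=x_5^2$ and
$x_4x_5\mid h$.} A unique translation of $(x,y)$ removes the cubic terms:
\begin{equation}\label{II}
\Delta=x^2y^2-(c_1x^2+c_2y^2+exy+b_1x+b_2y+a).
\end{equation}
Automorphisms preserving $\{p_1,p_2\}$ therefore act on $(x,y)$ by monomial
matrices. We have $c_1c_2\ne0$ for $n=3$; $c_i=0\ne b_1b_2$ for $n=4$; and
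$b_i=c_i=0$ for $n=5$. The closure of $\Gamma$ in $\bP^1\times\bP^1$ has
bidegree $(2,2)$ and, for $n\le4$, is smooth at infinity. So it is smooth of
genus one for $2\sA_3$ and $2\sA_4$. It has two rational components for
$3\sA_3$, and $m$ rational components for $2\sA_3+m\sA_1$.

\smallskip
{\bf (III)} \emph{$\sA_n$-points, $n\ge3$, with $q_1=q_2=x_4^2$ and
$x_4\mid h$.} Now $X$ contains $\Pi=\{x_3=x_4=0\}$, and
\begin{equation}\label{III}
F=x_3(x_1x_2+\cdots)+x_4\bigl((x_1+x_2)x_4+\cdots\bigr),
\end{equation}
where the dots are quadratic forms in $x_3,x_4,x_5$. The monomial $x_4x_5^2$
occurs, as otherwise $X$ is singular along a conic. Hence $n=3$, and $p_1,p_2$
are the only singular points on $\Pi$. The quartic $\Delta$ meets $x_3=0$ only
at $o=(0:0:1)$. This is a node whose branches meet that line with
multiplicities $3$ and $1$. So $\Delta$ is irreducible, or is the union of a
line through $o$ and an irreducible cubic with a flex at $o$.

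\smallskip
{\bf (IV)} \emph{$\sD_4$-points: $q_1=q_2=0$ and $h$ has distinct roots.}
The cubic curve $f=0$ is smooth for $2\sD_4$, a line and a conic for
$2\sD_4+2\sA_1$, a triangle for $2\sD_4+3\sA_1$, and three concurrent lines for
$3\sD_4$. The maps $(x_1,x_2)\mapsto(\lambda x_1,\lambda^{-1}x_2)$ show that
$\Aut(X)$ is infinite.

\smallskip
The section $X_0=X\cap\{x_3=0\}$ has equation $x_1q_1+x_2q_2+h=0$. In each type
it contains no singular point of $X$ besides $p_1,p_2$. It is irreducible in
types (I) and (II), the union of $\Pi$ and an irreducible quadric in type
(III), and three planes in type (IV). Every plane in $X$ through $p_1$ and
$p_2$ lies in $X_0$.

\begin{lemm}\label{class}
Let $\Delta_1,\dots,\Delta_r$ be the irreducible factors of $\Delta(x,y)$, and
let $D_{ij}$ be the closure in $X$ of the divisor $\{z_i=\Delta_j=0\}$ of
\eqref{model}.
\begin{enumerate}
\item The components of $X_0$, together with $D_{11},\dots,D_{1,r-1}$, form a
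basis of $\Cl(X)$.
\item $\IJ(\tilde X)$ is isogenous to $\JJ(\Gamma)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The complement of $X_0$ and of all $D_{1j}$ is $\mathbb G_m\times\bA^2$. So
these divisors generate $\Cl(X)$, with the single relation
$\mathrm{div}(z_1/x_3^2)=0$. In it each $D_{1j}$ has coefficient one.

In the Grothendieck ring of varieties, \eqref{model} has class
$(\bL-1)\bL^2+\bL[\Gamma]$. The class of $X_0$ is a polynomial in $\bL$, as its
equation is linear in $x_1,x_2$. Each blowup replaces a point by a quadric
surface. Comparing Hodge structures of weight three gives
$\rH^3(\tilde X,\bQ)\simeq\rH^1(\JJ(\Gamma),\bQ)(-1)$.
\end{proof}

Analogous formulas for the projection from one point are in \cite{MV}.

\begin{coro}\label{crit}
Let $\sigma\in\Aut(X)$ have prime order and fix no singular point. Suppose that
a plane not contained in $X$ is a component of $(\bP^4)^\sigma$. Then this
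plane meets $X$ in a smooth cubic $E$. If $\JJ(\Gamma)=0$, then {\bf (H1)}
fails. If $\Hom(\JJ(\Gamma),E)=0$, then $\sigma$ is not stably linearizable.
\end{coro}

\begin{proof}
The fixed scheme lies in the smooth locus of $X$, so it is smooth. Apply
Proposition~\ref{obs} and Lemma~\ref{class}.
\end{proof}

\section{Picard groups and cohomology}\label{coho}

\begin{prop}
Condition {\bf (H1)} holds unless the singularities are $2\sA_5$,
$2\sD_4+2\sA_1$, $3\sD_4$, or $2\sA_3+2\sA_1$ of type {\rm (II)}.
\end{prop}

\begin{proof}
It suffices to treat $p$-groups fixing no singular point, which excludes the
configurations with $2+3$ points. The actions with six singular points are
linearized directly in Section~\ref{six}. The kernel of
$\Pic(\tilde X)\to\Cl(X)$ is the permutation module on the exceptional
divisors, so it is enough to see that $\Cl(X)$ is a permutation module. We use
Lemma~\ref{class}.

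In type (I), $\Cl(X)=\bZ$. If $\Gamma$ is irreducible and $\{p_1,p_2\}$ is
invariant, the components of $X_0$ form a permuted basis.

In type (III) with a line $\Delta_1\mid\Delta$, the hyperplane over this line
cuts out three planes $\Pi$, $D_{11}$, $D_{21}$, which form a basis. They are
permuted if $\{p_1,p_2\}$ is invariant. They are also permuted for $3\sA_3$,
being the planes through the three pairs of singular points.

There remains $3\sA_3$ with $d=1$. Here $p=3$, and a $3$-group acting on
$\bZ^2$ with a nonzero fixed vector acts trivially.
\end{proof}

\section{Two singular points}\label{two}

\subsection*{Singularity type $2\sA_2$}
The quartic $\Delta$ is smooth, and $X$ is equivariantly birational to the
smooth conic bundle $Y=\{z_1z_2=\Delta t^2\}$ over $\bP^2$. The surface
$\{z_1=\Delta=0\}$ contracts onto a copy of $\Delta$ in a $\bP^1$-bundle over
$\bP^2$. So its ruling induces an isomorphism $\JJ(\Delta)\simeq\IJ(Y)$ of
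principally polarized abelian varieties. The ruling of $\{z_2=\Delta=0\}$
induces the opposite isomorphism, since the fibers of $Y\to\bP^2$ are
rationally equivalent. An element $g$ exchanging $p_1,p_2$ thus acts on
$\JJ(\Delta)$ as $-\bar g$, with $\bar g\in\Aut(\Delta)$.

Suppose that $g$ is linearizable. By weak factorization and the uniqueness of
indecomposable principally polarized factors, $(\IJ(Y),g)$ is the Jacobian of a
curve with an automorphism. By Torelli's theorem $-\bar g$, and hence $-1$,
comes from $\Aut(\Delta)$. This is impossible, as $\Delta$ is not
hyperelliptic.

\subsection*{Singularity type $2\sA_3$ with $d=1$}
This is type (III). Unproject $\Pi$ using \eqref{III}. Away from $x_3=x_4=0$
the result is isomorphic to $X\setminus\Pi$. On that locus $x_5=x_1x_2=0$, and
the differentials of the two equations,
$$t\,dx_4-x_1dx_2-x_2dx_1,\qquad t\,dx_3+(x_1+x_2)\,dx_4,$$
are independent. We obtain a smooth intersection of two quadrics in $\bP^5$. A
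linear action on such a threefold is linearizable if and only if it has an
invariant line \cite[Theorem 24]{HT1}; see \cite{Sca} for a short proof.

\subsection*{Singularity types $2\sA_3$ with $d=0$, and $2\sA_4$}
These are of type (II). Let $\sigma$ be the involution $x_1\leftrightarrow x_2$,
$x_4\leftrightarrow x_5$.

\begin{lemm}\label{swap}
In type {\rm (II)}, let $g\in G$ exchange $p_1$ and $p_2$. After rescaling $x$
and $y$, either $\sigma$ is an odd power of $g$, or $g$ has order $4$ and
$\Delta=x^2y^2-c(x^2+y^2)-a$.
\end{lemm}

\begin{proof}
Rescale so that $g(x,y)=\lambda(y,x)$. If the order of $\lambda$ is not
divisible by $4$, an odd power of $g$ is $\pm(y,x)$, and the sign can be
absorbed in $y$. Otherwise $g^*\Delta=\lambda^4\Delta$ forces $e=b_1=b_2=0$ in
\eqref{II}. As $\Delta\ne x^2y^2$, it also forces $\lambda^2=-1$ and
$c_1=-c_2$.
\end{proof}

We may therefore assume that
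$$\Delta=x^2y^2-c(x^2+y^2)-exy-b(x+y)-a.$$
The $2\sA_4$ family is $c=0$. The two special $2\sA_3$ families are $b=0$ and
$b=e=0$. In the last one $ac\ne0$, and $\Aut(X)$ is the group of signed
permutations of $x,y$. So, up to the sign of $y$, we have $\sigma\in G$, unless
we are in this last family and $G=C_4$.

The fixed cubic of $\sigma$ is $E\colon w^2=\Delta(x,x)$. The closure of each
of the four families contains $\Delta=x^2y^2-1$. There $E$ is smooth, while the
$(2,2)$-curve splits into two rational curves meeting transversally.
Lemma~\ref{isog} and Corollary~\ref{crit} complete the proof.

\subsection*{Singularity type $2\sA_5$}
By \eqref{II}, $\Delta=\Delta_1\Delta_2$ with $\Delta_j=xy-\alpha_j$. The
$\alpha_j$ are distinct and nonzero, since $\Gamma$ is smooth. The maps
$(\lambda x,\lambda^{-1}y)$ show that $\Aut(X)$ is infinite. Modulo the
hyperplane class, $\Cl(X)$ is freely generated by
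$D_{11}=D_{22}=-D_{12}=-D_{21}$. So an element acts trivially on $\Cl(X)$
exactly when it permutes the $z_i$ and the $\Delta_j$ in the same way.

Suppose that all of $G$ does. Then $z_1/\Delta_1=\Delta_2/z_2$ transforms as
$x/y$, because $z_1,z_2,\Delta_j$ acquire the same scalars as $x^2,y^2,xy$.
Hence $X\sim V\times\bP(V)$, where $V$ is the faithful representation on
$(x,y)$. This is linearizable by the no-name lemma.

Otherwise some $g\in G$ exchanges $p_1,p_2$ and acts nontrivially on $\Cl(X)$,
since a group is not a union of two proper subgroups. Then $g$ preserves each
$\Delta_j$, hence $xy$, so $g=\sigma$ after rescaling. As $\JJ(\Gamma)=0$,
condition {\bf (H1)} fails by Corollary~\ref{crit}.

\subsection*{Singularity type $2\sD_4$}
For the cubic and the involution in Theorem~\ref{main}, the curves $E$ and
$\Gamma$ are birational to
\begin{equation}\label{pair}
w^2=P(x)\qquad\text{and}\qquad w^2=xP(x),
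\end{equation}
where $P$ is a cubic polynomial. Let one root of $P$ tend to $0$. By
Lemma~\ref{isog} the two curves are not isogenous for very general $P$, and
Corollary~\ref{crit} applies.

\section{Three singular points}

\subsection*{Singularity types $3\sA_2$ and $3\sA_3$}
Take the cubic of Theorem~\ref{main} with $h/\varepsilon^3$ in place of $h$,
where $h$ has distinct roots. This substitution preserves the three families.
The quartic $\Delta$ is quadratic in $x_3$. Taking its discriminant, and
rescaling the fixed cubic, we find
$$\Gamma\colon w^2=h^2+4\varepsilon^6x_4^6,\qquad
E\colon s^3+3\varepsilon^2sx_4^2+h=0.$$
If $x_4\mid h$, remove the factor $x_4^2$ from the right side of the first
equation. As $\varepsilon\to0$, the curve $E$ stays smooth and $\Gamma$ splits
into two rational curves meeting transversally. Apply Lemma~\ref{isog} and
Corollary~\ref{crit}.

\subsection*{Singularity type $3\sD_4$}
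By (IV), $X=\{x_1x_2x_3=\ell_1\ell_2\ell_3\}$, with linear forms
$\ell_j(x_4,x_5)$ of sum zero. An automorphism permutes the $x_i$ up to
scalars, as they are the second polars of pairs of singular points. It then
permutes the $\ell_j$ up to a common scalar. Hence
$$\Aut(X)=(T\rtimes\fS_3)\times\fS_3,\qquad
T=\{u_1u_2u_3=1\}\subset\mathbb G_m^3.$$
Let $\rho$ be a $3$-cycle. Every element of $T\rho$ is $T$-conjugate to $\rho$,
and $T^\rho=\mu_3$. Put $K=G\cap T$, and let $\bar G$ be the image of $G$ in
$\fS_3\times\fS_3$.

\begin{prop}\label{3D4}
If {\bf (H1)} and {\bf (A)} hold, the action is stably linearizable. It is
linearizable unless $G$ is conjugate to $T[n]\rtimes\fS_3$, with $\fS_3$
diagonal and $n\ge2$ prime to $3$. All these latter actions are stably
linearizable.
\end{prop}

\begin{proof}
If $(\rho,1)\in\bar G$, then $G$ contains a conjugate of the cyclic permutation
of the $x_i$, and {\bf (H1)} fails by Corollary~\ref{crit}. Otherwise, after
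renumbering the $\ell_j$, the group $\bar G\cap C_3^2$ is the diagonal $C_3$.
Its normalizer consists of the pairs of equal sign. Renumbering again, $\bar G$
is the diagonal $C_3$ or $\fS_3$. We may assume that $G$ contains the diagonal
$\rho$.

If $3$ divides $|K|$, then $K\supseteq\mu_3$. The abelian group
$\mu_3\times\langle\rho\rangle$ fixes five points of $\bP^4$, none of them on
$X$, so {\bf (A)} fails. Assume from now on that $3\nmid|K|$. The functions
$u_i=x_i/\ell_i$ and $(x_4:x_5)$ identify $X$ birationally with $T\times\bP^1$.
The action on $T$ is faithful, so by the no-name lemma we may take the action
on $\bP^1$ to be trivial.

Let $\bar G=C_3$. The substitution
\begin{equation}\label{plane}
(u_1,u_2,u_3)=(y_2/y_3,\,y_3/y_1,\,y_1/y_2)
\end{equation}
gives a projective action on $\bP^2$. It is linear, since the obstruction is
$3$-torsion and the Sylow $3$-subgroup is cyclic. So $X$ is linearizable.

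Let $\bar G=\fS_3$. By the Frattini argument, the normalizer of
$\langle\rho\rangle$ in $G$ is a complement to $K$. It fixes one of the three
points of $T^\rho$, so after a translation it permutes the $u_i$. Finite
$\rho$-stable subgroups of $T$ correspond to ideals of $\bZ[\omega]$, where
$\omega^2+\omega+1=0$. The ideal of $K$ is self-conjugate and prime to $3$, so
$K=T[n]$.

Let $T_0$ denote $T$ with $G$ acting through permutations only. Putting
$u_i=(w_i+1)/(w_i-1)$ turns $T_0$ into the quadric $w_1w_2+w_1w_3+w_2w_3=-1$.
Projection from a point with $w_1=w_2=w_3$ gives $T_0\sim\bP(V_0)$, a known
linearization \cite{LPR}. This settles $n=1$.

For general $n$, let $V=\bC^3$ be the monomial representation of $G$, with
coordinates $v_i$, and choose $k$ with $n\mid 3k+1$. The functions
$u_i(v_i^3/v_1v_2v_3)^k$ are $K$-invariant, have product $1$, and are permuted
by $\fS_3$. Therefore
$$X\times\bA^2\sim T\times V\sim T_0\times V\sim\bP(V_0)\times V
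\sim\bA^2\times V.\qedhere$$
\end{proof}

For $n=2$, the stable linearizability of $T$ is due to \cite{HT2}. In
\cite[Section 6]{CMTZ} the action of $T\rtimes\fS_3$ on $T$ is identified with
an action on $\bP^2$. However, under \eqref{plane} the transpositions become
quadratic transformations. The next result shows that the conclusion drawn
there fails. Nothing else in this paper depends on it.

\begin{prop}\label{counter}
For $n\ge4$ prime to $3$, the action of $G=T[n]\rtimes\fS_3$ on $X$ is not
linearizable.
\end{prop}

\begin{proof}
Let $G_0=K\rtimes\langle\rho\rangle$. Identify the character group of $K$ with
$R=\bZ[\omega]/n$, so that the $u_i$ have weights $1,\omega,\omega^2$. For
$\mu\in R^\times$, let $S_\mu$ be the sextic del Pezzo surface compactifying
$T$, with $\rho$ permuting the $u_i$ and $K$ acting with weights
$\mu,\omega\mu,\omega^2\mu$. Then $X$ is $G_0$-birational to $S_1\times\bP^1$.

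Consider a faithful linear $G$-action on $\bP^3$. Its nonzero $K$-weights form
one $\fS_3$-orbit of length three, so they are
$\lambda,\lambda\omega,\lambda\omega^2$ with $\lambda\in(\bZ/n)^\times$. By the
no-name lemma and \eqref{plane}, this action is $G_0$-birational to
$S_\mu\times\bP^1$ with $\mu=\lambda(1+2\omega)$. As $n>2$, we have
$\mu\ne\pm\omega^i$. We show that such an $S_\mu\times\bP^1$ is not
$G_0$-birational to $S_1\times\bP^1$.

We use the part of the Burnside invariant \cite{KT} with stabilizer $K$. Take a
smooth projective model in divisorial form: stabilizers are abelian, and their
characters come from $G_0$-linearized line bundles. Sum the unordered sequences
of normal weights over the $G_0$-orbits of components of the $K$-fixed locus.
This sum is a birational invariant modulo multiplication of a sequence by
$\omega$ and the relations
$$(a,-a,c)=0,\qquad (a,a,c)=(a,c),$$
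$$(a,b,\dots)=(a,b-a,\dots)+(a-b,b,\dots)\quad(a\ne b).$$
Let $\psi\colon R\times R\to\bZ/3$ be symmetric, odd in each variable,
$\omega$-invariant, zero outside the $\bZ/n$-bases, and such that
\begin{equation}\label{flow}
\psi(a,b)+\psi(b,c)+\psi(c,a)=0\quad\text{whenever } a+b+c=0.
\end{equation}
Then $\psi(a,b)=\psi(a,b-a)+\psi(a-b,b)$. So the following assignment, modeled
on the comultiplication of \cite{KPT}, respects the relations:
$$(a,b)\mapsto2\psi(a,b),\qquad
(a,b,c)\mapsto\psi(a,b)+\psi(b,c)+\psi(c,a).$$

The threefold $S_\mu\times\bP^1$ is in divisorial form. Off the hexagon of
lines, stabilizers embed in $G_0/K$. On the hexagon, the two orbits of lines
supply the characters. The $K$-fixed curves form two orbits, which arise from
blowing up a point of $\bP^2$ with weights $(\mu,-\omega\mu)$. So the invariant
takes the value $2\psi(\mu,-\omega\mu)=\psi(\mu,\omega\mu)$.

To construct $\psi$, form a trivalent graph. Its vertices are the triples
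$\pm\{a,b,c\}$ with sum zero that generate $R$. A basis $\pm\{a,b\}$ is an
oriented edge leaving $\pm\{a,b,-a-b\}$, with reverse $\pm\{a,-b\}$. The
admissible $\psi$ are exactly the $\omega$-invariant $1$-cycles with
coefficients in $\bZ/3$. Bases of the same determinant up to sign lie in one
connected component, because $(a,b)\mapsto(b,-a-b)$ and $(a,b)\mapsto(b,-a)$
generate $\mathrm{SL}_2(\bZ/n)$.

The vertices $v_\mu=\pm\{\mu,\omega\mu,\omega^2\mu\}$ are fixed by $\omega$.
Since $3\nmid n$, there is a $\nu\in R$ of norm $-1$. Then $v_\nu\ne v_1$, and
there is a path $\gamma$ from $v_1$ to $v_\nu$. The chain
$\psi=\gamma+\omega\gamma+\omega^2\gamma$ is a cycle modulo $3$, and
$\psi(\mu,\omega\mu)$ is the net outflow of $\gamma$ at $v_\mu$. This is $1$ if
$\mu=\pm\omega^i$, and $0$ or $-1$ otherwise.
\end{proof}

\section{Four singular points}

A subgroup of $\fS_4$ without fixed points contains a double transposition. Fix
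$g\in G$ acting on the singular points as $(12)(34)$.

\subsection*{Singularity types $2\sA_2+2\sA_1$ and $4\sA_2$}
By Lemma~\ref{class}, $\Cl(X)$ is generated by the hyperplane class, so $X$
contains no plane. No three singular points are collinear, and the lines
joining them lie in $X$. So they are not coplanar, and we take them as the
first four coordinate points. In the chart $x_5=1$, the equation has degree one
in each of $x_1,\dots,x_4$. All four cubic monomials occur, since there is no
plane.

The closure of this chart in $(\bP^1)^4$ is invariant and smooth. Indeed, where
only $x_i$ is infinite it is a chart of the blowup of $p_i$, which resolves
that point. Where several coordinates are infinite, some partial derivative is
the coefficient of a cubic monomial.

After scaling and a unique translation, the equation is
\begin{multline*}
\sum_{i<j<k}x_ix_jx_k+r_1(x_1x_2+x_3x_4)+r_2(x_1x_3+x_2x_4)\\
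+r_3(x_1x_4+x_2x_3)+\sum_i s_ix_i+c=0,
\end{multline*}
with $r_1+r_2+r_3=0$. The tangent cone at $p_i$ is degenerate exactly when
$4s_i=2\sum_{j<k}r_jr_k-\sum_j r_j^2$. By uniqueness of the translation,
$g=\lambda\sigma$, where $\sigma$ permutes the coordinates as $(12)(34)$. If
some $r_j\neq0$, then $\lambda=1$. Otherwise $s_1=0$, and $c\ne0$ because $p_1$
is an $\sA_2$-point; so $\lambda^3=1$. In both cases $\sigma=g^3\in G$. Thus
$X$ varies in an irreducible family, with parameters $r_j,c$ for $4\sA_2$, and
the further parameter $s_3=s_4$ for $2\sA_2+2\sA_1$.

A diagonal translation lets us drop the condition $\sum r_j=0$. Write the
equation as $Ax_1x_2+Bx_1+Cx_2+D=0$. Then $\Gamma$ is birational to the
$(2,2)$-curve $\delta(x_3,x_4):=BC-AD=0$, and the fixed cubic of $\sigma$ is
$w^2=\delta(x,x)$. The closures of both families contain the parameters
$(r_1,r_2,r_3)=(r,0,r)$, $s_i=0$, $c=1/r$, for which
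$$\delta=x_3^2x_4^2-(x_3+x_4)/r-1.$$
As $r\to\infty$ we reach the limit used in Section~\ref{two}.
Lemma~\ref{isog} and Corollary~\ref{crit} apply, also to the subfamily
$r_1=r_3$.

\subsection*{Singularity type $2\sA_3+2\sA_1$}
There are three cases, and Lemma~\ref{class} gives the defect in each.

\emph{Type {\rm (II)}, where $d=1$.} This is the case $(*)$. The exceptional
curve of Lemma~\ref{swap} has $0$, $1$ or $4$ singular points. So $\sigma$ is
an odd power of $g$, and it fixes no singular point. As $\JJ(\Gamma)=0$,
condition {\bf (H1)} fails by Corollary~\ref{crit}.

\begin{exam}\label{new}
The cubic
$$x_1x_2x_3+x_1x_4^2+x_2x_5^2+x_3(x_4^2+4x_4x_5+x_5^2-x_3^2)=0$$
has $\Delta=(xy-1)^2-(x+y)^2$. Its singularities are two $\sA_3$-points and two
nodes, the latter over $(x,y)=\pm(\sqrt{-1},-\sqrt{-1})$. The involution
$\sigma$ exchanges the points of each pair, so it is not stably linearizable.
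\end{exam}

\emph{Type {\rm (III)} with $\Delta$ irreducible, where $d=1$.} The three nodes
of $\Delta$, one of which is $o$, are not collinear. So the line through the
two nodes of $X$ misses $\Pi$, and Lemma~\ref{line} applies.

\emph{Type {\rm (III)} with $\Delta$ reducible, where $d=2$.} Putting the cubic
component in Weierstrass form gives $\Delta=x(P(x)-y^2)$, with $P$ a monic
cubic and $P(0)\ne0$. The element $g$ preserves both components and exchanges
the nodes, so $g(x,y)=(\lambda x,-y)$ with $\lambda^3=1$. Then $g^3$ is the
involution $z_1\leftrightarrow z_2$, $y\mapsto-y$. Its fixed cubic and
$\JJ(\Gamma)$ are the two curves \eqref{pair}, in reverse order. They are not
isogenous for very general $P$, and Corollary~\ref{crit} applies.

\subsection*{Singularity type $2\sD_4+2\sA_1$}
By (IV), $F=x_1x_2x_3+x_4Q(x_3,x_4,x_5)$. Let $\Pi_i=\{x_i=x_4=0\}$ for
$i=1,2,3$, and let $\Pi',\Pi''$ be the two planes $\{x_3=Q=0\}$. The line
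through the nodes is $\{x_1=x_2=x_4=0\}$, and it misses $\Pi'$. If $\Pi'$ is
invariant, the action is linearizable by Lemma~\ref{line}.

Suppose that $\Pi'$ is not invariant. By Lemma~\ref{class},
$\Pic(\tilde X)=M/\bZ\theta$, where $M$ is the permutation module on the five
planes and the exceptional divisors, and
$$\theta=\mathrm{div}(x_4/x_3)=\Pi_1+\Pi_2-\Pi'-\Pi''
+(\text{exceptional divisors})$$
is invariant. So $\rH^1(G,\Pic(\tilde X)^\vee)$ is the cokernel of
$\theta\colon(M^\vee)^G\to\bZ$. Every orbit in the support of $\theta$ has even
length, so this cokernel is nonzero and {\bf (H1)} fails.

\section{Five singular points}

\subsection*{Singularity type $2\sA_3+3\sA_1$}
In type (II), $\Gamma$ consists of two lines and a $(1,1)$-curve, and the
intersection of the lines is fixed. In type (III), it consists of a line and a
nodal cubic, whose node is fixed. So $\Aut(X)$ fixes a node of $X$, and every
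action is linearizable.

\subsection*{Singularity types $2\sA_2+3\sA_1$, $3\sA_2+2\sA_1$ and $5\sA_2$}
The orbits of singular points have lengths $2$ and $3$. As before, $\Cl(X)$ is
generated by the hyperplane class. So no four singular points are coplanar, and
all hyperplane sections are integral. The singular locus of an integral cubic
surface is a line or at most four points, so the five points span $\bP^4$. Take
them as coordinate points, with orbits $\{1,2\}$ and $\{3,4,5\}$.

The substitution $y_i=1/x_i$ turns $X$ into a quadric
$Q=\{\sum_{i<j}a_{ij}y_iy_j=0\}$ with a monomial $G$-action. All $a_{ij}$ are
nonzero, as $X$ contains no plane. The principal $3\times3$ minors are thus
nonzero, so a singular point of $Q$ would have at most one zero coordinate. It
would give a sixth singular point of $X$, or a singular point on the
exceptional divisor of the blowup of some $p_i$. Neither exists, so $Q$ is
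smooth.

Scale so that $a_{34}=a_{35}=a_{45}=1$. Then $G$ acts on $\bC^5=M\oplus N$,
preserving the quadratic form, where $N$ is the permutation representation on
the last three coordinates. The mixed terms pair $M$ and $N$ nontrivially, so
these share an irreducible summand $W$. An irreducible representation has at
most one invariant quadratic form, up to a scalar. So among the $\bP^1$ of
copies of $W$ in $W\oplus W$, one is isotropic.

If $\dim W=1$, project from the resulting fixed point of $Q$. If $\dim W=2$,
then $M\simeq W$, so $G$ acts faithfully on $\bP(N)$. Projection from the
resulting invariant line makes $Q$ birational to the projectivization of a
$G$-bundle of rank two on $\bP(N)$, and the no-name lemma applies.

\subsection*{Singularity type $2\sD_4+3\sA_1$}
By (IV), $X=\{x_1x_2(x_3+x_4+x_5)=x_3x_4x_5\}$. The substitution $y_i=1/x_i$
gives the smooth quadric $y_1y_2=y_3y_4+y_3y_5+y_4y_5$. Let $\fS_3$ permute
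$y_3,y_4,y_5$, and let $C_2^2$ act by exchanging $y_1,y_2$ and by negating
both. The three fixed points of $C_2^2\times\fS_3$ in $\bP^4$ are not on the
quadric.

The invariant surface $y_1=y_2$ is fixed pointwise by an involution. In a
factorization of a linearization, it would become a plane in $\bP^3$ or an
exceptional divisor. But this quadric surface, with its action of
$C_2\times\fS_3$, is birational neither to $\bP^2$ nor to a $\bP^1$-bundle
\cite{Isk}, \cite[Section 9]{TYZ}.

\section{Six singular points}\label{six}

Type (III) allows at most three further singular points. So $\Delta$ consists
of two conics in type (I), or of four lines in type (II). In both cases
$\Delta=\Delta_1\Delta_2$ with $\Delta_i\equiv q_i\bmod x_3$. Write
$z_i=\Delta_i+x_3m_i$, where $m_1-x_2$ and $m_2-x_1$ are linear forms in
$x_3,x_4,x_5$. Then
$$F=x_3m_1m_2+m_1\Delta_2+m_2\Delta_1.$$
The plane $\{m_1=m_2=0\}\subset X$ is spanned by the four nodes and misses the
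line through $p_1,p_2$. By Lemma~\ref{line}, the action is linearizable. This
completes the proof of Theorem~\ref{main}.

\end{document}
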